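# On the Abundance of Almost Complex Tori in $S^6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost complex curves in the six-sphere are the links of associative cones in $\mathbb R^7$. Bolton, Pedit and Woodward showed that the non-isotropic tori among them are of finite type, and Carberry and Wang attached spectral curves to these tori. To recover a torus from such data one must solve transcendental periodicity conditions. Carberry and McIntosh found solutions of arbitrarily large spectral genus among the curves that lie in a hyperplane. I solve the periodicity problem without this restriction, and show that every non-isotropic almost complex plane of finite type is a limit of tori. I also show that linearly full non-isotropic tori occur in families of arbitrarily large dimension, and that they can be chosen embedded. The same proof gives arbitrarily large families of embedded special Legendrian tori in $S^5$.

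## Chapter 1. Introduction

The octonionic cross product makes each tangent space of $S^6\subset\mathbb R^7$ a complex vector space. An immersed surface is *almost complex* if its tangent planes are complex lines. Equivalently, the cone over it is associative, and hence volume minimising [14]. These cones model the singularities of associative submanifolds of $G_2$-manifolds. The singularity is isolated when the link is embedded.

A conformal almost complex immersion $f$ carries the holomorphic differential $\langle f_{zzz},f_{zzz}\rangle dz^6$, and is called *isotropic* if this vanishes. Bryant [3] described the isotropic curves by holomorphic data. A non-isotropic curve is either special Legendrian in a great $S^5$ or linearly full in $S^6$ [2]. Non-isotropic curves are governed by the affine Toda equations of $G_2$, and those which are tori are of finite type [1]. Planes of finite type are easy to produce. The difficulty is to make them doubly periodic.

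In the Legendrian case Carberry and McIntosh [7] overcame this difficulty near certain rational nodal curves, obtaining immersed tori in families of every dimension. In the general case Carberry and Wang [9] constructed the spectral data, and left periodicity open. Curves with a circle symmetry were reduced to ordinary differential equations in [15, 18]. I know of no earlier construction of linearly full non-isotropic tori beyond that symmetric case. I prove the following.

**Theorem A.** *Every non-isotropic almost complex immersion $\mathbb C\to S^6$ of finite type is a limit, smoothly on compact sets, of doubly periodic ones.*

**Theorem B.** *For each $k\ge0$ there are infinitely many real-analytic $k$-parameter families of embedded, linearly full, non-isotropic almost complex tori in $S^6$. Each torus is $G_2$-congruent to only finitely many members of its own family, and to no member of another. The same is true of embedded special Legendrian tori in $S^5$.*

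The cones over these tori have isolated singularities, and in the linearly full case they are not special Lagrangian.

The strategy is the one Carberry [6] used for minimal tori in $S^3$, following Ercolani, Knörrer and Trubowitz [11]. One proves by induction on the genus that a period map has invertible differential somewhere. The induction step opens a node over the unit circle. The obstruction is an analytic function of the position of the node, and it is shown to be non-zero by continuing that position off the circle to a pole of the differentials.

This strategy cannot be applied to the smooth spectral curves of [9] alone. In degree $6k+1$ they have $16k+4$ moduli, while periodicity asks for a rational point in a Grassmannian of dimension $24k+4$. I therefore use cameral covers, in Donagi's sense [10], with freely moving branch points. Since $G_2$ has rank two, the two dimensions then agree.

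Several other ideas are borrowed. Factoring the immersion through a real generalised Jacobian follows McIntosh [19]. The Riemann–Hilbert problem of Chapter 2 is a real, twisted relative of those solved by Korotkin [16]. Period-preserving variations were studied by Grinevich and Schmidt [13], used by Carberry and Schmidt [8] to prove density for constant mean curvature tori in $S^3$, and analysed at nodes of hyperelliptic curves by Ogilvie [20]. That opening successive nodes produces iterated cables was shown for closed space curves by Calini and Ivey [5].

## Chapter 2. Algebro-Geometric Description

### 2.1 The group

Write $\mathbb R^7=\mathbb Re_0\oplus\mathbb C^3$, with coordinates $(y_0,y_1,y_2,y_3)$. Let $\omega$ and $\Omega$ be the standard Kähler form and holomorphic volume form of $\mathbb C^3$. Then $K=G_2$ is the stabiliser of $dy_0\wedge\omega+\operatorname{Re}\Omega$. Let $G\subset SO(7,\mathbb C)$ be its complexification. In $G$ and $\mathfrak g$, bars and the word *real* refer to the real form $K$. Invariant inner products are extended complex bilinearly.

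The stabiliser of $e_0$ is $SU(3)$. Its diagonal subgroup $T$ is a maximal torus of $K$, with Weyl group $W$ of order twelve, and its roots are the long roots of $K$. Put
$$\sigma(y_0,y_1,y_2,y_3)=(-y_0,\bar y_2,\bar y_3,\bar y_1),\qquad v_0=(0,1,1,1)/\sqrt3,\qquad \zeta=e^{\pi i/3}.$$
The element $\sigma\in K$ has order six and acts on $\mathfrak t$ as a rotation $c$ through $\pi/3$. In particular $1-c=c^{-1}$ is an automorphism of both $\mathfrak t$ and $T$. The centraliser of $\sigma$ is another maximal torus $T'$, which fixes $v_0$.

Let $V_j\subset\mathbb C^7$ and $\mathfrak g_j\subset\mathfrak g$ be the $\zeta^j$-eigenspaces of $\sigma$. Then $V_0=\mathbb Cv_0$, the spaces $V_{\pm1},V_{\pm2}$ are lines, and $V_3$ is a plane containing $e_0$. The real part of $V_1\oplus V_{-1}$ is $\mathfrak t v_0$. This is a complex line in $T_{v_0}S^6$, because $\mathbb Rv_0\oplus\mathfrak tv_0$ is special Lagrangian.

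Fix $E\neq0$ in $\mathfrak t^{\mathbb C}\cap\mathfrak g_{-1}$. The null vectors $E,\bar E$ span $\mathfrak t^{\mathbb C}$, so no root or non-zero weight vanishes on $E$. Thus $E$ is regular, with kernel $\mathbb Ce_0$. Its spectrum is invariant under multiplication by $\zeta$, so $E^6$ is a non-zero scalar on $e_0^\perp$. Decomposing into eigenvectors of $E$ shows that, for a holomorphic germ $y(\lambda)$ at $0$ in any representation of $G$, and $z\ne0$,
$$e^{zE/\lambda}y(\lambda)\text{ is holomorphic at }0\quad\Longrightarrow\quad Ey=0.\tag{2.1}$$

A function with values in $G$ or $\mathfrak g$ is *twisted* if $g(\zeta\lambda)=\sigma g(\lambda)\sigma^{-1}$. We use the Iwasawa decomposition (see [4]): a twisted loop in $G$ is uniquely a product $\kappa g_+$ of twisted loops, where $\kappa$ is real and $g_+$ extends holomorphically to the unit disc with $g_+(0)\in\exp(i\mathfrak t')$. The factors depend real-analytically on the loop.

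We regard roots as real linear forms on $\mathfrak t$. A root $\beta$ has a reflection $r_\beta$ and a subgroup $SU(2)\subset K$, in whose Lie algebra we put
$$\beta^\vee=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad Y(\varphi)=\frac14\begin{pmatrix}0&e^{i\varphi}\\-e^{-i\varphi}&0\end{pmatrix}.$$
Here $\beta(\beta^\vee)=2$. For real $\varphi$ the $Y(\varphi)$ form a circle in the *root plane* $\mathfrak k_\beta$. We also allow $\varphi$ to be complex. The element $m(\varphi)=e^{2\pi Y(\varphi)}=e^{\varphi\beta^\vee}m(0)$ represents $r_\beta$.

Near a point $\alpha$ of the $x$-plane set
$$w=(x-\alpha)^{1/2},\qquad Z_\varphi=\exp\big(i\log(x-\alpha)\,Y(\varphi)\big).$$
Continuation around $\alpha$ takes $Z_\varphi$ to $Z_\varphi m(\varphi)^{-1}$. The coroot $\beta^\vee$ is a sum of nilpotent eigenvectors $N_\pm$ of $\operatorname{ad}(iY(\varphi))$ with eigenvalues $\pm\frac12$. Hence
$$\operatorname{Ad}(Z_\varphi)(w\beta^\vee)=N_-+(x-\alpha)N_+.\tag{2.2}$$

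**Lemma 2.1.** *Let*
$$h=\tfrac12\big(b+w\,g(x)\big)\beta^\vee+h^\perp(x),\qquad\beta(h^\perp)=0,\tag{2.3}$$
*where $b\in\mathbb C$ and $g,h^\perp$ are holomorphic at $\alpha$. Then $Z_{\varphi+b}\,e^hZ_\varphi^{-1}$ is holomorphic at $\alpha$.*

**Proof.** We have $Z_{\varphi+b}e^{b\beta^\vee/2}=e^{b\beta^\vee/2}Z_\varphi$, and $h^\perp$ commutes with $Z_\varphi$. Now apply (2.2). $\square$

### 2.2 Cameral covers and their periods

Fix roots $\beta_1,\dots,\beta_n$, and put $x=\lambda^6$. Take distinct points $\alpha_1,\dots,\alpha_n$ with $0<|\alpha_j|<1$. Join $x=1$ to $0,\alpha_1,\dots,\alpha_n$ by otherwise disjoint arcs in the disc. We require the arcs to leave $1$ in this order, the last being nearest to the upper half of the circle.

Let $\mathcal H_n=\mathcal H(\beta_1,\dots,\beta_n)$ be the space of these data, with the arcs taken up to isotopy. It is the universal cover of the configuration space of $n$ points in the punctured disc, and so is a connected real-analytic manifold of dimension $2n$. We denote its points by $\alpha$.

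Our functions will be germs at $x=\lambda=1$ that continue along all paths in the closed disc avoiding $0$ and the $\alpha_j$. Their behaviour at one of these points always refers to the branch reached along its arc.

A $\mathfrak t^{\mathbb C}$-valued function has *linear monodromy* if continuation around $0$ and $\alpha_j$ acts on it by $c$ and $r_{\beta_j}$ respectively. Such functions are the equivariant functions on a branched $W$-cover $X^+$ of the closed disc. The double $X$ of $X^+$ is the *cameral cover*, and we write $\rho$ for its real involution. We call $n$ the *spectral genus*.

We say that a holomorphic $\mathfrak t^{\mathbb C}$-valued function *has periods* $b\in\mathbb C^n$ if it is a twisted meromorphic function of $\lambda$ at $0$ and has the form (2.3), with $\beta_j$ and $b_j$, at each $\alpha_j$.

For each $z\in\mathbb C$ there is a unique function $q_z$ which has real periods, is real on the circle, and has principal part $z\lambda^{-1}E$ at $0$. Indeed, its imaginary part is the equivariant harmonic function on $X^+$ with the prescribed poles and zero boundary values. Since $1-c$ is invertible, exactly one choice of conjugate function makes $q_z$ twisted. At $\alpha_j$ the difference $q_z(-w)-r_{\beta_j}q_z(w)$ is a real constant. Setting $w=0$ shows that it is a multiple $b_j(z)\beta_j^\vee$, and (2.3) follows.

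Define a torus $\mathcal J$, and a real linear map $P$ from $\mathbb C$ to its Lie algebra, by
$$\mathcal J=T\times(\mathbb R/2\pi\mathbb Z)^n,\qquad P(z)=\big(q_z(1),b_1(z),\dots,b_n(z)\big)\in\mathfrak t\oplus\mathbb R^n.$$
We write translation in $\mathcal J$ additively. We call $\alpha$ *periodic* if, for some real basis $z_1,z_2$ of $\mathbb C$, both $P(z_k)$ are rational with respect to the lattice of $\mathcal J$.

### 2.3 The immersions

A holomorphic $G$-valued function $\Psi$ has *type* $\varphi\in\mathbb C^n$ if

1. $\Psi$ is a twisted holomorphic function of $\lambda$ at $0$;
2. $\Psi Z_{\varphi_j}^{-1}$ is holomorphic at $\alpha_j$, where $Z_{\varphi_j}$ is formed with $\alpha_j$ and $\beta_j$.

Continuation then takes $\Psi$ to $\sigma\Psi\sigma^{-1}$ around $0$, and to $\Psi m(\varphi_j)^{-1}$ around $\alpha_j$. By Lemma 2.1, if $\Psi$ has type $\varphi+b$ and $h$ has periods $b$, then $\Psi e^h$ has type $\varphi$, apart from any singularity of $h$ at $0$.

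**Proposition 2.2.** *For real $\varphi$ there is a unique $\Psi_\varphi$ of type $\varphi$ which is real on the circle and has $\Psi_\varphi(0)\in\exp(i\mathfrak t')$. It depends real-analytically on $(\alpha,\varphi)$.*

**Proof.** For two solutions, $\Psi'\Psi^{-1}$ is twisted, holomorphic on the $\lambda$-disc and real on its boundary. So it is a constant in $T'$, and the normalisation makes it $1$.

For existence, choose a homomorphism $\eta:\mathbb C^*\to T'^{\mathbb C}$ with $\eta(\zeta)=\sigma$. On a slightly larger punctured disc take the flat principal $G$-bundle whose sections are multiplied on the right by $\sigma^{-1}$ and $m(\varphi_j)^{-1}$ under continuation. Extend it over the punctures by declaring $\eta(\lambda)^{-1}$ and the $Z_{\varphi_j}$ to be holomorphic sections.

By Grauert's theorem [12], a holomorphic principal bundle over a contractible Stein manifold is trivial. So there is a global section $\Xi$, which may be taken holomorphic in $(\alpha,\varphi)$ on a small complex ball. Near $0$ we have $\Xi=H(x)\eta^{-1}$. Multiplying on the left by $H(0)^{-1}$ and by the exponential of a polynomial, we arrange that $H-1$ vanishes to high order. Then $\Psi=\eta\,\Xi$ has type $\varphi$.

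Since $\sigma$ and the $m(\varphi_j)$ are unitary, $(\Psi\Psi^*)^{-1/2}$ is a single-valued twisted loop on $|\lambda|=1$. Factor it as $\kappa g_+$. Then $g_+\Psi$ has type $\varphi$ and is real on the circle. A constant left factor in $T'$ achieves the normalisation. Each step is real-analytic in the parameters. $\square$

Define
$$\Theta:\mathcal J\to S^6,\quad\Theta(\tau,\varphi)=\tau^{-1}\Psi_\varphi(1)^{-1}v_0,\qquad f_p(z)=\Theta\big(p+P(z)\big).$$

**Theorem 2.3.** *For every $p=(\tau,\varphi)\in\mathcal J$, the map $f_p$ is a conformal, non-isotropic almost complex immersion. If $\alpha$ is periodic then $f_p$ is doubly periodic.*

**Proof.** Put
$$F(z,\lambda)=\Psi_\varphi\, e^{-q_z}\,\Psi_{\varphi+b(z)}^{-1},\tag{2.4}$$
so that $f_p$ is $F(z,1)v_0$ up to a constant element of $K$. By Lemma 2.1, $F$ is twisted and holomorphic for $0<|\lambda|\le1$. It is real on the circle. The form $F^{-1}dF$ has principal part $\lambda^{-1}U\,dz$ at $\lambda=0$, where $U=-\operatorname{Ad}(\Psi_{\varphi+b(z)}(0))E$. By reflection in the circle,
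$$F^{-1}dF=(\lambda^{-1}U+U_0)\,dz+(\lambda\bar U+\bar U_0)\,d\bar z,\qquad U\in\mathfrak g_{-1},\ U_0\in\mathfrak g_0.\tag{2.5}$$

For $f=F(z,1)v_0$ it follows that $f_z=FUv_0$ spans $FV_{-1}$. So $f$ is a conformal immersion, and its tangent plane is the complex line $F(\mathfrak tv_0)$. Likewise $f_z$ and $f_{zz}$ span $F(V_{-1}\oplus V_{-2})$, and
$$\langle f_{zzz},f_{zzz}\rangle=\langle U^3v_0,U^3v_0\rangle=-\langle E^6v_0,v_0\rangle\ne0.\tag{2.6}$$
The last assertion is immediate from the definition of $f_p$. $\square$

In particular $P$ is injective. For periodic $\alpha$ its image is the Lie algebra of a two-dimensional subtorus $\Sigma\subset\mathcal J$, and $\Theta$ maps every coset of $\Sigma$ to an almost complex torus.

**Proposition 2.4.** *If every $\beta_j$ is long, then $f_p$ lies in $S^5\subset\mathbb C^3$. Otherwise $f_p$ is linearly full.*

**Proof.** If every $\beta_j$ is long, the $Z_{\varphi_j}$ fix $e_0$. Then $\Psi_\varphi e_0$ is holomorphic on the $\lambda$-disc and real on its boundary. It is therefore the constant $\Psi_\varphi(0)e_0\in V_3$, which is orthogonal to $v_0$. Hence $\langle\Theta,e_0\rangle=0$.

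Conversely, suppose $F(z,1)v_0$ is orthogonal to a fixed real unit vector $a$. Differentiating twice shows that $y(z)=F(z,1)^{-1}a$ lies in $V_3$. The components of $dy+F^{-1}dF\,y=0$ in $V_2,V_3,V_4$ vanish separately, so $F(z,\lambda)y(z)=a$ for every $\lambda$. By (2.4) and (2.1), $\Psi_\varphi^{-1}a$ lies in the kernel of $E$, and so equals $\pm e_0$. Continuing around $\alpha_j$ gives $m(\varphi_j)\in SU(3)$. Thus $\beta_j$ is long. $\square$

**Proposition 2.5.** *Let $f_p$ and $f_{p'}$ come from covers $\alpha$ and $\alpha'$, and suppose that their germs at $z=0$ are $G_2$-congruent up to reparametrisation. Then $\alpha$ and $\alpha'$ have the same set of branch points. Given $f_{p'}$ and $\alpha$, there are at most twelve possibilities for the component $\varphi$ of $p$.*

**Proof.** By (2.6) the reparametrisation is $z\mapsto\zeta^kz$. The surface determines the lines $FV_0$, $FV_{-1}$, $FV_{-2}$. It therefore determines every $FV_j$, and so determines $F(z,1)$ modulo $T'$. By (2.5),
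$$F'(z,\lambda)=t(0)^{-1}F(\zeta^kz,\lambda)\,t(z),\qquad t(z)\in T'.$$
Put $C=(\Psi'_{\varphi'})^{-1}t(0)^{-1}\Psi_\varphi$. By (2.4), $e^{zE/\lambda}Ce^{-\zeta^kzE/\lambda}$ is holomorphic at $0$. Letting it act on $E$ and using (2.1), we find that $\operatorname{Ad}(C)E$ commutes with $E$. Hence $C$ normalises $\mathfrak t^{\mathbb C}$.

The two families of subalgebras $\operatorname{Ad}(\Psi)\mathfrak t^{\mathbb C}$ thus agree up to a constant conjugation. By (2.2) each extends holomorphically over the $\lambda$-disc, and contains a non-zero nilpotent element exactly over the points $\alpha_j$. This proves the first assertion.

The normaliser of $\mathfrak t^{\mathbb C}$ has twelve components. Suppose that $\varphi$ and $\tilde\varphi$ give functions $C$ in the same component. Then $\Psi_{\tilde\varphi}^{-1}t\,\Psi_\varphi=e^h$ takes values in $T^{\mathbb C}$, for some constant $t\in T'$. The harmonic function $\operatorname{Im}h$ has linear monodromy, vanishes on the circle and is bounded at $0$.

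At $\alpha_j$ it grows at most logarithmically. So it is $a\log|w|+O(1)$, where $\beta_j(a)=0$ by equivariance. Now $Z_{\tilde\varphi_j}e^hZ_{\varphi_j}^{-1}$ is holomorphic at $\alpha_j$, with values in the centraliser of $\ker\beta_j$. A non-trivial character of this centraliser equals $1$ on the $Z$'s and has non-zero differential on $\ker\beta_j$. Applying it gives $a=0$.

By the maximum principle $\operatorname{Im}h=0$. So $e^h$ is a constant in $T$ fixed by $c$, that is, $e^h=1$. Comparing monodromies gives $\tilde\varphi=\varphi$ modulo $2\pi$. $\square$

### 2.4 Planes of finite type

For $d\equiv1\pmod6$, let $\Lambda_d$ be the space of twisted Laurent polynomials $\xi=\sum_{|k|\le d}\xi_k\lambda^k$ that are real on the circle. By the Symes formula [4], the non-isotropic planes *of finite type* are, up to $G_2$, the maps $F_\xi(z,1)v_0$. Here $\xi\in\Lambda_d$ has $\xi_{-d}$ regular semisimple, and $F_\xi$ is the real Iwasawa factor of $\exp(-z\lambda^{d-1}\xi)$. These maps depend continuously on $\xi$, smoothly on compact sets. Multiplying $\xi$ by $\lambda^6+\lambda^{-6}$ raises $d$ without changing the map, so we may assume $d\ge13$.

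**Proposition 2.6.** *For a dense set of $\xi\in\Lambda_d$, the map $F_\xi(z,1)v_0$ is one of the $f_p$, up to $G_2$ and a linear change of $z$.*

**Proof.** Let $\Delta$ be the discriminant, a reduced polynomial on $\mathfrak g$. For $0<|\lambda|<1$ the map $\xi\mapsto(\xi(\lambda),\xi'(\lambda))\in\mathfrak g^2$ is onto, by Hermite interpolation at $\lambda^6$ and $\bar\lambda^{-6}$. So a multiple zero of $\Delta(\xi)$ at a given such $\lambda$ has real codimension four. For $|\lambda|=1$ the value $\xi(\lambda)$ is arbitrary in $\mathfrak k$, where the singular elements have codimension three.

Hence for generic $\xi$ the zeros $\alpha_j$ of $\Delta(\xi)$ in the closed $x$-disc are simple and interior, and $\xi_{-d}$ is regular semisimple. By Kostant [17], every regular semisimple element of $\mathfrak g_{-1}$ is $T'^{\mathbb C}$-conjugate to a multiple $aE$.

We diagonalise $\xi$. Near $0$ the implicit function theorem gives $\xi=\operatorname{Ad}(\Psi)\mu$ with $\Psi$ twisted and holomorphic, $\mu$ valued in $\mathfrak t^{\mathbb C}$, and $\lambda^{d-1}\mu=a\lambda^{-1}E+O(\lambda)$. Choose arcs, and continue $\mu$ along them.

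Near $\alpha_j$, $\xi$ is holomorphically conjugate into the centraliser of the semisimple part of $\xi(\alpha_j)$. As the zero of $\Delta$ is simple, this centraliser is $\mathbb C\oplus\mathfrak{sl}_2$, and the determinant of the $\mathfrak{sl}_2$-component has a simple zero. Such a $2\times2$ matrix has a cyclic vector, so its determinant determines it up to holomorphic conjugacy. By (2.2), then, $\xi=\operatorname{Ad}(HZ_0)\mu$ for some holomorphic $H$ and some root $\beta_j$. This defines our cover.

Now impose the further condition that $\Psi^{-1}d\Psi$ have no $\mathfrak t^{\mathbb C}$-component. A local diagonaliser is corrected to satisfy it by a right factor $e^{-h}$, where $dh$ is that component. The corrected diagonaliser is unique up to a constant in $T^{\mathbb C}$, so it continues along all paths.

At $0$ we take $h$ twisted. For the diagonaliser $HZ_0$, formula (2.2) shows that $w\,\beta_j(dh)$ and $dh^\perp$ are holomorphic at $\alpha_j$, so $h$ has the form (2.3). By Lemma 2.1 we obtain a diagonaliser $\Psi$ of some complex type $\varphi$.

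On the circle $\xi$ is real and regular, so $\Psi=\kappa e^{i\chi}$ with $\kappa\in K$ and $\chi\in\mathfrak t$. The monodromy of $\chi$ is $c$ around $0$, and $\chi\mapsto r_{\beta_j}\chi-(\operatorname{Im}\varphi_j)\beta_j^\vee$ around $\alpha_j$. Extend $\chi$ harmonically with this monodromy. To do so, extend it smoothly, taking constant fixed values near the branch points, and correct it by solving a Poisson equation on $X^+$.

As in §2.2, $\chi=\operatorname{Im}h$ for a function $h$ without poles, whose periods $b$ satisfy $\operatorname{Im}b=-\operatorname{Im}\varphi$. Then $\Psi e^{-h}$ is real on the circle and has the real type $\varphi+b$. After renaming this type, and conjugating $\xi$ by an element of $T'$, we have $\xi=\operatorname{Ad}(\Psi_\varphi)\mu$.

Finally,
$$F(az,\lambda)^{-1}\exp(-z\lambda^{d-1}\xi)=\Psi_{\varphi+b(az)}\exp\big(q_{az}-z\lambda^{d-1}\mu\big)\Psi_\varphi^{-1}.$$
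The left side is holomorphic on the punctured disc and the right side is holomorphic at $0$. So $F(az,\cdot)$ agrees with $F_\xi(z,\cdot)$ modulo $T'$. $\square$

## Chapter 3. Doubly Periodic Maps

For $\alpha\in\mathcal H_n$ and a real basis $z_1,z_2$ of $\mathbb C$, put
$$\Pi(\alpha,z_1,z_2)=\big(P(z_1),P(z_2)\big)\in(\mathfrak t\oplus\mathbb R^n)^2.$$
Source and target both have dimension $2n+4$, and $\Pi$ is real-analytic (see Lemma 3.2). Since $\Pi$ is $GL(2,\mathbb R)$-equivariant, the invertibility of $d\Pi$ depends only on $\alpha$. When it holds we call $\alpha$ *regular*.

**Theorem 3.1.** *For every $n\ge0$ and all roots $\beta_1,\dots,\beta_n$, the regular points are open and dense in $\mathcal H_n$. Consequently the periodic points are dense in $\mathcal H_n$.*

The second assertion follows from the first by the inverse function theorem. Together with Propositions 2.2 and 2.6 and Theorem 2.3, it gives Theorem A.

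Since $\mathcal H_n$ is connected, it suffices to find one regular point. We use induction on $n$, treating the induction step first.

### 3.1 Opening a node

Let $\alpha\in\mathcal H_n$, let $\beta=\beta_{n+1}$ be any root, and let $x_0=e^{i\vartheta}$ with $0<\vartheta<\pi$. Use the coordinate $u$ given by $x=x_0e^{iu}$ on a small disc $|u|\le\delta$. For small real $\theta$ and small $s>0$, add the branch point
$$u=\theta+i\sqrt s,$$
joined to $1$ by an arc running just inside the upper half of the circle. This gives a point $(\alpha,\theta,s)\in\mathcal H_{n+1}$. Near $x_0$ we now write $w=((u-\theta)^2+s)^{1/2}$, taking the branch close to $u$ on $|u|=\delta$.

**Lemma 3.2.** *The function $q_z$ depends real-analytically on the point of $\mathcal H_n$. Away from $x_0$ and the old branch points, the function $q_z$ of $(\alpha,\theta,s)$ extends real-analytically across $s=0$, where it equals the function $q_z$ of $\alpha$. Near $|u|=\delta$,*
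$$q_z=\tfrac12\big(b_{n+1}+w\,g(u)\big)\beta^\vee+q^\perp(u),\qquad\beta(q^\perp)=0,\tag{3.1}$$
*where $g$ and $q^\perp$ are holomorphic on $|u|\le\delta$, and $b_{n+1},g,q^\perp$ are real-analytic in the parameters across $s=0$.*

**Proof.** By reflection, $dq_z$ extends to the cameral cover. It has double poles on the reduced divisor $D$ over $\{0,\infty\}$, and its periods are real. As $\rho^*dq_z=\overline{dq_z}$, its period over any $\rho$-anti-invariant class is zero.

Complexify the parameters. The covers form a flat family of curves, given over $|u|\le\delta$ by six copies of $w^2=(u-\theta)^2+s$. At $s=0$ the curve is nodal, with normalisation the old cover $X$. Every irreducible component meets $D$. So the sections of the dualising sheaf with at most double poles on $D$ form a holomorphic vector bundle over the parameters.

On its $\mathfrak t^{\mathbb C}$-valued sections impose the following linear conditions:

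- the principal parts are those of $dq_z$;
- the periods vanish over the circles lying above $|u|=\delta$;
- the periods vanish over the cycles $\gamma-\rho\gamma$, where $\gamma$ runs through a homology basis of $X$ avoiding $D$ and the discs above $|u|\le\delta$.

These conditions are holomorphic in the parameters. They are satisfied by the new $dq_z$ for $s>0$, and by the old one for $s=0$.

At $s=0$, a solution of the homogeneous system has no residues at the nodes, and so is holomorphic on $X$. Its periods vanish on the anti-invariant part of $H_1(X,\mathbb R)$, which is Lagrangian, so it is zero. Thus some square subsystem is invertible, and its solution is the required analytic extension of $dq_z$. The constant of integration is fixed analytically by the twisting condition. The same argument without nodes proves the first assertion.

For $s>0$, $q_z$ is single-valued on $w^2=(u-\theta)^2+s$. Its behaviour under $w\mapsto-w$ gives (3.1). Hence
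$$b_{n+1}=\frac1{2\pi i}\oint_{|u|=\delta}\beta(q_z)\frac{du}{w},\qquad g=\frac{\beta(q_z)-b_{n+1}}{w}.$$
These expressions are analytic across $s=0$. The negative Laurent coefficients of $g$ and $q^\perp$ vanish for $s>0$, and so vanish identically. $\square$

In particular the period map $\tilde\Pi$ of $\mathcal H_{n+1}$ extends analytically to $s=0$.

### 3.2 The induction step

Suppose that $\alpha$ is regular. Write $q=(q_{z_1},q_{z_2})$, a function with values in $\mathfrak t^{\mathbb C}\otimes\mathbb C^2$. This four-dimensional space carries the $W$-invariant symplectic form
$$B(H\otimes a,H'\otimes a')=\langle H,H'\rangle\det(a,a').$$

Consider a tangent vector $(\dot\alpha,\dot z_1,\dot z_2)$ along which the periods $b_1,\dots,b_n$ of $q$ are stationary. Let $\dot q$ be the derivative of $q$ at fixed $x$. It has linear monodromy and is real on the circle. At the branch points, twisting and (2.3) give
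$$\dot q=\lambda^{-1}E\otimes a_-(x)+\lambda\bar E\otimes a_+(x)\quad\text{at }0,\qquad \dot q=\frac{\beta_j^\vee\otimes a_j(x)}{(x-\alpha_j)^{1/2}}+\dot q^\perp(x)\quad\text{at }\alpha_j.\tag{3.2}$$
The coefficients are holomorphic. Moreover $a_j(\alpha_j)=-\frac14\dot\alpha_j\,g_j(\alpha_j)$, where $g_j$ is the $\mathbb C^2$-valued coefficient of $q$ in (2.3).

For two such variations the vectors $a_j(\alpha_j)$ are therefore parallel. Since also $E$ and $\bar E$ are null, their pairing under $B$ is a single-valued holomorphic function on the whole disc. It is real on the circle, and so is constant.

By regularity there are four such variations whose values at $x=1$ form a basis of $\mathfrak t\otimes\mathbb R^2$. Let $S(x):\mathbb C^4\to\mathfrak t^{\mathbb C}\otimes\mathbb C^2$ have them as columns. Then $S^*B$ is constant and non-degenerate, so $S$ is invertible away from the branch points.

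With primes denoting derivatives in a local coordinate, put
$$Q=\tfrac12\beta^\vee\otimes\beta(q'),\qquad\Phi=B(S'S^{-1}Q,Q)+\tfrac12\det\big(\beta(q'),\beta(q'')\big).\tag{3.3}$$
Under a change of coordinate both terms are multiplied by the cube of its derivative. Thus $\Phi$ is a multivalued holomorphic cubic differential on the punctured disc. At $x_0$ we use the branch reached along the upper half of the circle.

**Lemma 3.3.** *If $\Phi(x_0)\ne0$, then $d\tilde\Pi$ is invertible at $\theta=s=0$.*

**Proof.** Let $(\dot\alpha,\dot z_1,\dot z_2,\dot\theta,\dot s)$ lie in the kernel, and let $\dot q$ be the corresponding variation. It has linear monodromy, is real on the circle, satisfies (3.2), and vanishes at $x=1$.

At $\theta=s=0$, (3.1) reads $\beta(q)=b_{n+1}+ug(u)$. So
$$g(0)=\beta(q')(x_0),\qquad g'(0)=\tfrac12\beta(q'')(x_0).$$
Note that $g(0)\ne0$, since otherwise $\Phi(x_0)=0$. Differentiating (3.1) shows that $\dot q^\perp$ is holomorphic at $u=0$ and that
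$$\beta(\dot q)=\Big(\frac{\dot s}{2u}-\dot\theta\Big)g+u\dot g.\tag{3.4}$$

Pair $\dot q$ with a column of $S$. By reflection the result is a rational function of $x$. It vanishes at $1$, and its only possible pole is a simple one at $x_0$. Hence
$$\dot q=\frac{x-1}{x-x_0}\,S(x)v\qquad\text{for a constant }v\in\mathbb C^4.$$

Suppose $\dot s\ne0$. Comparing residues shows that $S(x_0)v$ is a non-zero multiple of $Q(x_0)$. By (3.4), $\det(\beta(\dot q),g)=O(u)$, and so
$$\det\big(\beta(Sv),g\big)=O(u^2).$$
The derivative of the left side at $u=0$ is the same non-zero multiple of
$$\det\big(\beta(S'S^{-1}Q),g(0)\big)+\det\big(g(0),g'(0)\big)=\Phi(x_0).$$
This is a contradiction, so $\dot s=0$.

On $s=0$ the old components of $\tilde\Pi$ form $\Pi(\alpha,z_1,z_2)$. Regularity gives $\dot\alpha=\dot z_1=\dot z_2=0$. The new component is the value of $\beta(q)$ at $u=\theta$, so $\dot\theta\,g(0)=0$ and $\dot\theta=0$. $\square$

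It remains to see that $\Phi$ does not vanish identically. For this we leave the unit circle.

**Lemma 3.4.** *In the coordinate $\log\lambda$, $\Phi$ has a non-zero limit as $\lambda\to0$.*

**Proof.** Let $\Lambda$ act as $-1$ on $E\otimes\mathbb C^2$ and as $1$ on $\bar E\otimes\mathbb C^2$. By (3.2), $S=\lambda^\Lambda S_0(\lambda^6)$ with $S_0$ holomorphic at $0$. As $\lambda^\Lambda$ preserves $B$, the matrix $S_0(0)$ is invertible. Hence
$$S'S^{-1}=\Lambda+\lambda^\Lambda\, O(\lambda^6)\,\lambda^{-\Lambda}=\Lambda+O(\lambda^4).$$
We have $B(\Lambda Q,Q)=0$, because $Q$ is a decomposable tensor and $\Lambda$ acts on its first factor. Since $Q=O(\lambda^{-1})$, the first term of (3.3) is $O(\lambda^2)$.

Write $q_z=z\lambda^{-1}E+k(z)\lambda\bar E+O(\lambda^5)$, where $k$ is real linear. The second term of (3.3) tends to
$$-|\beta(E)|^2\big(z_1k(z_2)-z_2k(z_1)\big).$$
This is a non-zero multiple of $k(1)+ik(i)$. Suppose that it vanishes, and put $h_\pm=q_1\pm iq_i$. Then $h_+=O(\lambda^5)$, whereas $h_-$ has a simple pole at $0$.

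The function $\bar h_+-h_-=-2i(\operatorname{Im}q_1-i\operatorname{Im}q_i)$ has linear monodromy and vanishes on the circle. Apply Stokes' theorem to the single-valued form $\langle\bar h_+-h_-,dh_+\rangle$. Small circles about $0$ and the $\alpha_j$ contribute nothing in the limit, so
$$\int_{|x|<1}\langle d\bar h_+\wedge dh_+\rangle=0.$$
Thus $h_+$ is constant. But $h_-=\bar h_+$ on the circle, so $h_-$ is constant too. This contradicts its having a pole. $\square$

The zeros of every branch of $\Phi$ are therefore isolated. Choose $x_0$ with $\Phi(x_0)\ne0$. By Lemmas 3.2 and 3.3, $(\alpha,\theta,s)$ is regular for all small $\theta$ and small $s>0$. This completes the induction step.

### 3.3 Genus zero

For $n=0$ we have $q_z=z\lambda^{-1}E+\bar z\lambda\bar E$. So $P(z)=zE+\bar z\bar E$ is an isomorphism from $\mathbb C$ to $\mathfrak t$, and the single point of $\mathcal H_0$ is regular and periodic. This proves Theorem 3.1, and with it Theorem A. $\square$

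## Chapter 4. Embedded Tori

Embeddedness is also proved by induction. The second condition in the next theorem is included so that the induction step can be carried out.

**Theorem 4.1.** *For all roots $\beta_1,\dots,\beta_n$ there are a regular periodic $\alpha\in\mathcal H_n$ and a point $p\in\mathcal J$ such that*

1. *$\Theta$ embeds the torus $p+\Sigma$ in $S^6$;*
2. *for every non-zero $Y$ in any root plane, the vector field $v\mapsto Yv$ has non-zero normal component at every point of $\Theta(p+\Sigma)$.*

*For $n\ge1$ there are infinitely many such $\alpha$ with distinct sets of branch points.*

Theorem B follows on taking $n=k+2$. Indeed, condition (1) is open in $p$. The projection of $\Sigma$ to $(\mathbb R/2\pi\mathbb Z)^n$ is a subtorus of dimension at most two. So we may let $\varphi$ vary in a small $k$-dimensional disc that injects into the quotient by this subtorus. Proposition 2.5 gives the assertions about congruence. By Proposition 2.4 the tori are linearly full if some $\beta_j$ is short. If every $\beta_j$ is long they lie in $S^5$, and so are special Legendrian.

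### 4.1 The induction step

Let $\alpha$ and $p$ satisfy Theorem 4.1, with $P(z_1),P(z_2)$ rational. We use the notation of §3.1, put $s=\epsilon^2$, and mark the objects belonging to $(\alpha,\theta,s)$ with a tilde. Thus $\tilde{\mathcal J}=\mathcal J\times\mathbb R/2\pi\mathbb Z$, and we call the last coordinate $\psi$. The new torus will lie in a thin embedded tube around the old one.

**Lemma 4.2.** *The map $\tilde\Theta$ extends smoothly in all its parameters to $\epsilon=0$, and*
$$\tilde\Theta(\tau,\varphi,\psi)=\Theta(\tau,\varphi)+\epsilon\,L_{\vartheta+\theta}\big(Y(\psi)\big)+O(\epsilon^2).$$
*Here $L_\vartheta:\mathfrak k_\beta\to T_{\Theta(\tau,\varphi)}S^6$ is linear, and as $\vartheta\to0$, uniformly on $\mathcal J$,*
$$\vartheta L_\vartheta(Y)\longrightarrow2\,(\operatorname{Ad}_{\tau^{-1}}Y)\,\Theta(\tau,\varphi).\tag{4.1}$$

**Proof.** Extend $\Psi=\Psi_\varphi$ across the circle by reflection, and put
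$$M(u)=\exp\Big(i\log\frac{u-\theta-i\epsilon}{u-\theta+i\epsilon}\;Y(\psi)\Big).$$
At the new branch point $MZ_\psi^{-1}$ is holomorphic. Near $|u|=\delta$ the function $M$ is single-valued, real for real $u$, and analytic in $\epsilon$, with
$$M=1+\frac{2\epsilon\, Y(\psi)}{u-\theta}+O(\epsilon^2).$$

Six circles in the $\lambda$-sphere lie over $|u|=\delta$. We seek a $G$-valued function $R$, holomorphic off these circles, with $R(0)R(\infty)=1$. On the circle about $\lambda_0=e^{i\vartheta/6}$ we prescribe the jump
$$R_{\rm out}=R_{\rm in}\,\Psi M\Psi^{-1},$$
and on the other five we prescribe its twisted images.

At $\epsilon=0$ a solution is $R=1$. The linearised problem is an additive jump problem, which Cauchy integrals solve uniquely in Hölder spaces. By the implicit function theorem there is a unique solution near $1$, and it is smooth in all the parameters. By uniqueness it is twisted and satisfies $R(1/\bar\lambda)=\overline{R(\lambda)}$. The normalisation then gives $R(0)\in\exp(i\mathfrak t')$.

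Consider the function equal to $R_{\rm out}\Psi$ outside $|u|=\delta$ and to $R_{\rm in}\Psi M$ inside. It has type $(\varphi,\psi)$, is real on the unit circle, and is normalised at $0$. So it is $\tilde\Psi_{(\varphi,\psi)}$, and
$$\tilde\Theta=\tau^{-1}\Psi(1)^{-1}R(1)^{-1}v_0.$$

The first-order term depends only on the position $\vartheta+\theta$ of the node, so we take $\theta=0$. Solving the linearised problem gives
$$\frac{\partial R_{\rm out}}{\partial\epsilon}\Big|_{\epsilon=0}=\frac i6\sum_{k=0}^5\frac{\lambda+\zeta^k\lambda_0}{\lambda-\zeta^k\lambda_0}\operatorname{Ad}\big(\sigma^k\Psi(x_0)\big)Y(\psi).$$
Therefore
$$L_\vartheta(Y)=\frac16\sum_{k=0}^5\cot\Big(\frac{\vartheta+2\pi k}{12}\Big)\,\tau^{-1}\Psi(1)^{-1}\Big(\operatorname{Ad}\big(\sigma^k\Psi(x_0)\big)Y\Big)v_0.$$
Only the term $k=0$ is unbounded as $\vartheta\to0$, and it gives (4.1). $\square$

The plane $\mathfrak k_\beta$ is $T$-invariant. By (4.1), condition (2) and compactness, for all small $\vartheta$ the normal component $L_\vartheta^\perp$ is injective at every point of $p+\Sigma$. Fix such a $\vartheta$ with $\Phi(x_0)\ne0$, as Lemma 3.4 permits.

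We next arrange periodicity. Since $\alpha$ is regular, the implicit function theorem lets us vary $(\alpha,z_1,z_2)$ analytically with $(\theta,s)$ so that the old components of $\tilde\Pi$ keep their rational values. This variation vanishes when $s=0$, and so is $O(\epsilon^2)$. By Lemma 3.3, the remaining component
$$(\theta,s)\longmapsto\big(b_{n+1}(z_1),b_{n+1}(z_2)\big)$$
is a local diffeomorphism at $(0,0)$. Hence there are points $(\theta,s)$ with $s>0$, arbitrarily near $(0,0)$, at which it lies in $2\pi\mathbb Q^2$.

The corresponding covers are regular and periodic. Their last branch point approaches the circle, so they have infinitely many distinct branch sets. Because the old components of $\tilde\Pi$ are unchanged,
$$\tilde\Sigma\subset\Sigma\times\mathbb R/2\pi\mathbb Z.$$

We claim that, for small $\theta$ and small $\epsilon>0$, the map $\tilde\Theta$ embeds the whole three-torus $(p+\Sigma)\times\mathbb R/2\pi\mathbb Z$. Identify a neighbourhood of the old torus with a neighbourhood of the zero section of its normal bundle. By Lemma 4.2, which is unaffected by an $O(\epsilon^2)$ change of $\alpha$, the map takes the form
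$$(y,\psi)\longmapsto\big(y',\epsilon\,\nu\big),\qquad y'=y+O(\epsilon),\qquad\nu=L_\vartheta^\perp\big(Y(\psi)\big)+O(\epsilon+|\theta|),$$
where the errors are measured in $C^1$.

The map $(y,\psi)\mapsto(y',\psi)$ is $C^1$-close to the identity, so we may use $(y',\psi)$ as coordinates. For each fixed $y'$, the curve $\psi\mapsto\nu$ lies in the normal space at $y'$. It is uniformly $C^1$-close to a non-degenerate ellipse, and so is embedded. This proves the claim. Condition (1) for the torus $(p,0)+\tilde\Sigma$ follows, however large the denominators of the new periods may be.

Finally, after a real linear change of variable the new immersion is
$$z\longmapsto\tilde\Theta\big(p+P(z),\ell(z)\big).$$
Here $\ell:\mathbb C\to\mathbb R$ is linear, and stays bounded as $(\theta,s)\to0$ by Lemma 3.2. By Lemma 4.2 this immersion converges to $f_p$ in $C^1$, uniformly on $\mathbb C$. So condition (2) persists, and the induction step is complete.

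### 4.2 Genus zero

For $n=0$ we have $\Psi=1$, $\Sigma=\mathcal J=T$ and $\Theta(\tau)=\tau^{-1}v_0$. This is an embedding, since $T$ acts freely on the orbit of $v_0$. Its image is the flat torus of Harvey and Lawson [14], whose tangent plane at $v_0$ is
$$\{(0,ih_1,ih_2,ih_3):h_j\in\mathbb R,\ h_1+h_2+h_3=0\}.$$
The torus is preserved by $T$ and by $\sigma$, and $\sigma$ permutes the roots of each length transitively. So it suffices to check (2) at $v_0$ for one root plane of each length.

A long root plane consists of the maps $y\mapsto(0,ay_2,-\bar ay_1,0)$ with $a\in\mathbb C$. The vector $(0,a,-\bar a,0)$ is tangent only if $a$ is imaginary and $a-\bar a=0$, that is, only if $a=0$.

For the short roots, identify $\mathfrak k$ with the two-forms orthogonal to all contractions of $dy_0\wedge\omega+\operatorname{Re}\Omega$. A short root plane then consists of the forms
$$\iota_A\operatorname{Re}\Omega+2\,dy_0\wedge\iota_A\omega,\qquad A=(0,a,0,0),\quad a\in\mathbb C.$$
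Contracting with $\sqrt3\,v_0$ gives
$$2(\operatorname{Im}a)\,dy_0+\operatorname{Re}\big(a(dy_3-dy_2)\big).$$
If the dual vector is tangent, then $a$ is real. The vector is then $(0,0,-a,a)$, which is tangent only if $a=0$.

This proves Theorem 4.1, and with it Theorem B. $\square$
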